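\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[textwidth=15cm,hcentering,top=1in,bottom=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[The maximal energy density of Brody curves]
{The Triangular Lattice and the Maximal Energy Density of Brody Curves}
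\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which the maximal energy density $\rho(\CP^N)$ of
Brody curves tends to one. As $N\to\infty$ through odd values,
\[
  1-\rho(\CP^N)\sim2\sqrt3\,\pi\,(N+1)\,e^{-\pi(N+1)/\sqrt3},
\]
and theta curves over the triangular lattice are asymptotically optimal. For
even $N$, the quotient of the two sides lies between $1-o(1)$ and $2+o(1)$.
This gives the exponentially small correction to Gromov's mean dimension of
the space of Brody curves.

The proof represents a nearly isometric curve by $N+1$ lowest-Landau-level
states. We extend to such systems the weighted Poisson argument by which
Di~Fratta and Slastikov identified the Abrikosov constant. Together with
OpenAI's sharp Gaussian minorants, it concentrates the translation overlaps on
a circle. A rigidity argument then reduces the circle, locally, to a regular
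hexagon.
\end{abstract}

\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

We solve Tsukamoto's packing problem for holomorphic curves asymptotically in
the dimension. The problem asks how close the mean area density of a
$1$-Lipschitz entire curve in $\CP^N$ can be to one. We show that the least
possible deficit has order $Ne^{-\pi N/\sqrt3}$, and for odd $N$ we find its
leading constant. No periodicity is assumed of the competing curves.

\subsection{Brody curves and the packing problem}

For a holomorphic map $f=[F]:\C\to\CP^N$, with $F:\C\to\C^{N+1}\setminus\{0\}$,
set
\begin{equation}
  |df|^2=\frac1{4\pi}\Delta\log|F|^2 .
\end{equation}
We call $f$ a \emph{Brody curve} if $|df|\le1$ on $\C$; see \cite{Brody}. Its
\emph{energy density} is
\begin{equation}
  \rho(f)=\lim_{R\to\infty}\frac1{\pi R^2}\sup_{a\in\C}
  \int_{|z-a|<R}|df|^2,
\end{equation}
and $\rho(\CP^N)$ is the supremum of $\rho(f)$ over all Brody curves. The
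\emph{packing problem} of \cite{TsuPack} is to determine or estimate this
number.

Brody curves form a compact space $\mathcal B^N$ on which $\C$ acts by
translation. Gromov \cite{Gromov} raised the problem of estimating its mean
dimension. By theorems of Matsuo and Tsukamoto \cite{MT,TsuInv},
\begin{equation}\label{eq:mdim}
  \operatorname{mdim}(\mathcal B^N)=2(N+1)\rho(\CP^N).
\end{equation}
Thus $\rho(\CP^N)$ is the only unknown in the answer to Gromov's problem.

\subsection{Why the triangular lattice appears}

Here is an informal outline. If $|df|^2$ is very close to one, then $f$ is
locally represented by a vector $u=e^{-\pi|z|^2/2}F$ of $N+1$
lowest-Landau-level (LLL) states whose total density $|u|^2$ is almost
constant. Since the target has finite dimension, the curve must return near
its earlier positions. A return after a displacement $k$ produces in $|df|^2$
an oscillation of frequency $|k|$ and amplitude $\pi|k|^2e^{-\pi|k|^2/2}$.

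To be flat, the curve should therefore postpone its returns. This resembles a
packing problem at density $1/(N+1)$. The linear programming bound forces
returns of total weight six at the minimal distance of the triangular lattice.
We show that they form a regular hexagon. The constraint $|df|\le1$ then costs
at least three times the amplitude of the resulting oscillation.

\subsection{Previous results}

Tsukamoto \cite{TsuPack} proved that $0<\rho(\CP^N)<1$ and that
$\rho(\CP^N)\to1$. The strict upper bound comes from Calabi's rigidity theorem
\cite{Calabi} by compactness and is not quantitative. The limit comes from
embeddings by theta functions, without a rate. For $N=1$ he obtained
$\rho(\CP^1)\le1-10^{-100}$, and in \cite{TsuDef} he proposed an equianharmonic
elliptic function as a candidate maximizer. The same qualitative facts are the
ones recalled in \cite{TsuRate}. We know of no earlier quantitative lower bound
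on $1-\rho(\CP^N)$ for large $N$.

Theta curves also occur in physics. Kovrizhin, Dou\c{c}ot, and Moessner
\cite{KDM} used them, over the triangular lattice, as multicomponent skyrmion
crystals with exponentially small charge modulation. Mera and Ozawa \cite{MO}
used them to build bands with nearly constant Berry curvature. Our construction
in Section~\ref{sec:theta} is of this known kind. The new part is the bound for
all curves.

Our starting point is the method of Di~Fratta and Slastikov
\cite[Section~8]{DFS}, found independently by Cheng \cite{Cheng}. They write
the quartic energy of one LLL state on a torus as a Gaussian sum with
nonnegative weights. These weights satisfy a Poisson identity, so the
linear programming bound of Cohn and Kumar \cite{CK} applies with the minorant
of \cite{Atomic}. We use the same argument for $N+1$ states. In that form the
identity is a periodic version of the quantum MacWilliams identity
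\cite{SL,Burchards}. The passage from a square to a torus by cutoff and
projection also follows \cite{DFS}.

This argument only controls a quadratic quantity, whereas the deficit
$1-|df|^2$ is small only in $L^1$. Sections~\ref{sec:shell}--\ref{sec:lower}
bridge that gap. They use two further classical ideas: the transversality of
thin frequency sectors, as in \cite{Fefferman}, and the absence of jumps in
$H^{1/2}$, as in \cite{Brezis}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:main} states the results and the external theorem we need.
Section~\ref{sec:prelim} transfers the problem to a magnetic torus.
Section~\ref{sec:shell} concentrates the weights near a circle, and
Section~\ref{sec:rigid} proves hexagonal rigidity. The lower bound on the
deficit is completed in Section~\ref{sec:lower}. The upper bound and the
corollary are proved in Section~\ref{sec:theta}.

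\section{Main results}\label{sec:main}

\subsection{Notation}

Throughout,
\begin{equation}
  K=N+1,\qquad r^2=\frac{2K}{\sqrt3},\qquad
  \eps=\pi r^2e^{-\pi r^2/2}=\frac{2\pi K}{\sqrt3}\,e^{-\pi K/\sqrt3},
  \qquad\zeta=e^{i\pi/3}.
\end{equation}
The lattice $\Lambda_\triangle=(2/\sqrt3)^{1/2}(\Z+\zeta\Z)$ has covolume one,
so $r$ is the minimal distance of $\sqrt K\Lambda_\triangle$. We write
$\bar xy=x\cdot y+i\,x\wedge y$ and $e_k(y)=e^{2\pi i\,k\wedge y}$. The Fourier
transform is $\hat g(\xi)=\int g(x)e^{-2\pi ix\cdot\xi}\,\mathrm dx$. Thus
$g*e_k=\hat g(k)e_k$ for radial $g$.

An \emph{LLL state} is a function $e^{-\pi|z|^2/2}F(z)$ with $F$ holomorphic,
possibly vector-valued. The magnetic translations
\begin{equation}
  U_pu(z)=e^{i\pi\,p\wedge z}u(z-p),\qquad U_pU_q=e^{i\pi\,p\wedge q}U_{p+q},
\end{equation}
preserve such states. They commute with the Bargmann projection $P$, whose
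kernel $e^{\pi z\bar w-\pi|z|^2/2-\pi|w|^2/2}$ has modulus
$e^{-\pi|z-w|^2/2}$. The Hermitian product $(\cdot,\cdot)$ on $\C^K$ is
conjugate-linear in the first argument.

\subsection{The asymptotic formula and its consequences}

\begin{theorem}[Asymptotics of the energy density]\label{thm:main}
As $N\to\infty$, the following statements hold.
\begin{enumerate}[(1)]
\item \emph{Universal bound.} $1-\rho(\CP^N)\ge(3-o(1))\eps$.
\item \emph{Theta curves.} There is a Brody curve $f_N$, periodic with respect
to a triangular lattice, with
\[
  1-\rho(f_N)=
  \begin{cases}(3+o(1))\eps,&N\text{ odd},\\(6+o(1))\eps,&N\text{ even}.\end{cases}
\]
\end{enumerate}
Consequently $1-\rho(\CP^N)\asymp Ne^{-\pi N/\sqrt3}$, and
$1-\rho(\CP^N)\sim3\eps$ along odd $N$.
\end{theorem}

We do not determine the leading constant for even $N$, nor the exact value of
$\rho(\CP^N)$ for any fixed $N$. Remark~\ref{rem:parity} explains the role of
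parity.

\begin{corollary}[Mean dimension and maps of tori]\label{cor}
As $N\to\infty$,
\begin{equation}
  2K-\operatorname{mdim}(\mathcal B^N)\ge(4\sqrt3\,\pi-o(1))K^2e^{-\pi K/\sqrt3}.
\end{equation}
Uniformly over flat tori $\mathbb T$ and holomorphic maps
$f:\mathbb T\to\CP^N$,
\begin{equation}
  \max|df|^2\ge\bigl(1+(3-o(1))\eps\bigr)\frac{\deg f}{\operatorname{area}(\mathbb T)} .
\end{equation}
The constants $4\sqrt3\,\pi$ and $3$ are optimal along odd $N$, and optimal up
to a factor two along even $N$.
\end{corollary}

\subsection{The external Gaussian minorants}

The following result is the only recent theorem on which the proof of
Theorem~\ref{thm:main} depends.

\begin{theorem}[{\cite[Theorem~1.2]{Atomic}}]\label{thm:minorant}
For every $\alpha>0$ there is a real radial Schwartz function $g_\alpha$ on
$\C$ such that $g_\alpha(x)\le e^{-\pi\alpha|x|^2}$ and $\hat g_\alpha\ge0$
everywhere. Equality holds in the first inequality on
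$\Lambda_\triangle\setminus\{0\}$, and in the second on
$\Lambda_\triangle^*\setminus\{0\}$.
\end{theorem}

We need large values of $\alpha$, but no estimate that is uniform in $\alpha$.

\section{Analytical preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:lower} we prove assertion~(1) by
contradiction. Fix $\eta\in(0,3)$ and suppose that, for arbitrarily large $N$,
there is a Brody curve with $1-\rho(f)<\eta\eps$. All statements refer to large
$N$ of this kind. Set
\begin{equation}
  \mu=1-|df|^2,\quad s(k)=|k|^2-r^2,\quad h=K^{-1/2},\quad\ell=\log^2K,\quad
  L=2\lceil e^{\sqrt K}\rceil .
\end{equation}
The positive constants $C$ and $c$ do not depend on $K$ or $f$ and may change
from line to line. A quantity is \emph{negligible} if it is $O(K^{-j})$ for
every $j$.

\subsection{From a Brody curve to a magnetic torus}

Let $Q=[-L/2,L/2)^2$, let $d(z)$ be the distance from $z$ to $\C\setminus Q$,
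and let $Z=\{z\in Q:d(z)<2K^2\}$.

\begin{lemma}[Periodic model]\label{lem:model}
After a translation of $f$,
\begin{equation}\label{eq:square}
  \int_Q\mu\le(\eta+K^{-1})\eps L^2,\qquad\int_Z\mu\le4\eps L^{3/2}.
\end{equation}
There are a function $\psi$ on $Q$, with $\Delta\psi=4\pi\mu$ and
$|\psi|\le\eps^{3/4}$, and an entire $\C^K$-valued LLL state $u$, with
$U_pu=u$ for $p\in L\Z^2$, such that
\begin{equation}\label{eq:model}
  |u|\le1+C/K\ \text{ on }\C,\qquad
  |u|^2=1-\psi+O(\eps^{3/2})\ \text{ where }d\ge3K .
\end{equation}
\end{lemma}

\begin{proof}
There are arbitrarily large discs on which $\mu$ has mean less than $\eta\eps$.
Average $\int_{a+Q}\mu+L^{1/2}\int_{a+Z}\mu$ over $a$ in such a disc. Since
$|Z|\le8K^2L$, some translate satisfies \eqref{eq:square}.

Put $\psi(z)=2\int_Q\log|z-w|\,\mu(w)\,\mathrm dw$. We split the integral at
$|z-w|=\eps$ and use $0\le\mu\le1$. This gives
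$|\psi|\le CK\eps L^2\le\eps^{3/4}$ on $Q$. The function
$\log|F|^2-\pi|z|^2+\psi$ is harmonic inside $Q$. After multiplying $F$ by a
nonvanishing holomorphic function, the state $u^0=e^{-\pi|z|^2/2}F$ therefore
satisfies $|u^0|^2=e^{-\psi}$ there.

Let $\vartheta=\min(1,d/K)$ and $u=P\sum_{p\in L\Z^2}U_p(\vartheta u^0)$. Since
$L$ is even, these $U_p$ form a group, and $u$ is invariant. For $t\le d(z)$,
the mean value property gives
\[
  \int_{|w-z|<t}P(z,w)u^0(w)\,\mathrm dw=(1-e^{-\pi t^2})u^0(z).
\]
Take $t=d(z)$. The periodized cutoff is $K^{-1}$-Lipschitz, and outside this
disc it is at most $2|w-z|/K$. Hence $|u(z)|\le|u^0(z)|+C/K$. If $d(z)\ge3K$,
taking $t=2K$ gives $|u(z)-u^0(z)|\le e^{-K^2}$. This proves
\eqref{eq:model}.
\end{proof}

From now on $\mu$ denotes the periodic extension of $\mu|_Q$. The mean
$\av\cdot$ and the norms $\|\cdot\|_p$ refer to normalized measure on
$\C/L\Z^2$. We write $\av{v,v'}=\av{(v,v')}$. By \eqref{eq:model},
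\begin{equation}\label{eq:flat}
  \bigl\||u|^2-1\bigr\|_2^2\le CK/L .
\end{equation}

\subsection{Overlap weights and the weighted Poisson identity}

For $k\in\Gamma=L^{-1}\Z^2$, define
\begin{equation}
  \chi(k)=\av{U_ku,u},\qquad W(k)=|\chi(k)|^2 .
\end{equation}
Then $\chi(-k)=\overline{\chi(k)}$, $W$ is $L\Z^2$-periodic, and
$\chi(0)=1+O(L^{-1/3})$. Sums over $k$ always run over $\Gamma$. For a real
multiplier $\phi$ and a periodic function $g=\sum g_ke_k$, set
\begin{equation}
  W(\phi)=\sum\phi W,\quad w_\phi=\sum\phi\chi\,e_k,\quad
  v_\phi=\sum\phi\chi\,U_ku,\quad M_\phi g=\sum\phi g_k\,e_k .
\end{equation}
Thus $\|w_\phi\|_2^2=W(\phi^2)$. We write $W(E)$ for $W(\mathbf1_E)$.

If $M_\phi$ is convolution with $\check\phi\in L^1(\C)$, put
$\|\phi\|_*=\int|\check\phi|$. This norm is submultiplicative. We call $\phi$
\emph{tame} if $\|\phi\|_*\le K^{10}$. A \emph{bump} adapted to a rectangle or
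disc is a function supported there whose derivatives, after affine
normalization, are bounded independently of $K$. Its kernel decays rapidly at
the dual scales, and $\|\phi\|_*\le C$.

\begin{lemma}[Overlap formula]\label{lem:overlap}
For $x,y\in\C$,
\begin{equation}\label{eq:B}
  B_x(y):=e^{i\pi\,x\wedge y}\bigl(u(y-\tfrac x2),u(y+\tfrac x2)\bigr)
  =\sum_k\chi(k)e^{-\pi|k-x|^2/2}e_k(y),
\end{equation}
and $(U_xu,u)(y)=e_{-x}(y)B_x(y-x/2)$. In particular $|B_x|\le1+C/K$. If $D$ is
a disc of radius $10$ and $\supp\phi\subset D$, then
\begin{equation}\label{eq:sup}
  W(D)\le C,\qquad\|w_\phi\|_\infty\le C\|\phi\|_* .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=e^{-\pi|z|^2/2}(F_1,\dots,F_K)$ and $|u|^2=\sum c_ke_k$. The entire
function $R(z,z')=e^{-\pi zz'}\sum_jF_j(z)\overline{F_j(\bar z')}$ satisfies
$R(y,\bar y)=|u(y)|^2$. It is therefore periodic, and
$R(z,z')=\sum c_ke^{\pi(\bar kz-kz')}$ on $\C^2$. Direct substitution gives
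\[
  B_x(y)=e^{-\pi|x|^2/2}R(y+\tfrac x2,\bar y-\tfrac{\bar x}2)
  =\sum_kc_ke^{\pi|k|^2/2}e^{-\pi|k-x|^2/2}e_k(y).
\]
The formula for $(U_xu,u)$ follows from the definitions. Its mean at $x=k$
gives $\chi(k)=c_ke^{\pi|k|^2/2}$, which proves \eqref{eq:B}.

Let $x$ be the center of $D$. Parseval's identity for $B_x$ bounds $W(D)$.
Finally, $w_\phi=M_{\phi'}B_x$ with $\phi'=\phi\,e^{\pi|k-x|^2/2}$, and
$\|\phi'\|_*\le C\|\phi\|_*$.
\end{proof}

The next lemma is the vector-valued form of the argument of \cite{DFS}. It is
the only place where the number of components of $u$ enters.

\begin{lemma}[Linear programming bound]\label{lem:LP}
For every $\lambda>0$,
\begin{equation}\label{eq:LP}
  \sum_{k\ne0}W(k)e^{-\lambda s(k)}\ge6\chi(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix function $H=uu^*=\sum H_ke_k$ is periodic, and
$|B_x(y)|^2=\tr H(y-x/2)H(y+x/2)$. Taking the mean in $y$ gives
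\[
  \sum_kW(k)e^{-\pi|k-x|^2}=\sum_k\|H_k\|_{\mathrm{HS}}^2\,e_k(x).
\]
Hence the periodic measure $\sum W(k)\delta_k$ has the nonnegative Fourier
coefficients $W^*(k)=e^{\pi|k|^2}\|H_k\|_{\mathrm{HS}}^2$. For every radial
Schwartz function $g$, we obtain the weighted Poisson identity
\begin{equation}\label{eq:poisson}
  \sum_kW(k)g(k)=\sum_kW^*(k)\hat g(k).
\end{equation}
Since $H_0$ is a $K\times K$ matrix of trace $\chi(0)$, we have
$W^*(0)\ge\chi(0)^2/K$.

Take $g(k)=g_\alpha(k/\sqrt K)$ with $\pi\alpha=\lambda K$. The sign conditions
in Theorem~\ref{thm:minorant} and \eqref{eq:poisson} give
\[
  \sum_{k\ne0}W(k)e^{-\lambda|k|^2}\ge\chi(0)^2\bigl(\hat g_\alpha(0)-g_\alpha(0)\bigr).
\]
By Poisson summation on $\Lambda_\triangle$ and the equality conditions, the
last bracket is
$\sum_{p\in\Lambda_\triangle\setminus\{0\}}e^{-\lambda K|p|^2}\ge6e^{-\lambda r^2}$.
\end{proof}

\subsection{Comparison with the deficit}

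Put $m(k)=\pi|k|^2e^{-\pi|k|^2/2}$, so that $m/\eps=(1+s/r^2)e^{-\pi s/2}$. By
\eqref{eq:B} with $x=0$,
\[
  \tilde\mu:=-\frac1{4\pi}\Delta|u|^2=w_m .
\]
We now show that $\tilde\mu$ approximates $\mu$ frequency by frequency.

\begin{lemma}[Spectral gap and comparison]\label{lem:compare}
\leavevmode
\begin{enumerate}[(i)]
\item For $0\le\lambda\le\ell^2/K$, the sum of $We^{-\lambda s}$ over
$\{k\ne0:s(k)\le-\ell\}$ is negligible.
\item If $\phi$ is tame and supported in $\{|s|\le2\ell\}$, then
$\eps^{-1}\|M_\phi\mu-w_{m\phi}\|_1$ is negligible.
\item If $\phi$ is tame and supported in $\{3r/2\le|k|\le K\}$, then
$\eps^{-1}\|M_\phi\mu\|_1$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1. Gaussian multipliers.}
For $|x|\le2K$, let $G_x(k)=e^{-\pi K|k-x|^2/2}$ and
$E(x)=e^{-\pi\min(|x|,2r)^2/2}$. We claim that
\begin{equation}\label{eq:gauss}
  \|M_{G_x}\tilde\mu\|_\infty\le CK^2E(x),\qquad
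  \|M_{G_x}(\mu-\tilde\mu)\|_1\le L^{-1/3}(\eps+E(x)).
\end{equation}
Completing the square gives $M_{G_x}\tilde\mu=M_\phi B_{x'}$, where
$x'=Kx/(K+1)$ and $\phi=\pi|k|^2e^{-\pi K|x|^2/(2K+2)}G_{x'}$. This proves the
first bound.

The kernel of $G_x$ is $2K^{-1}e^{-2\pi|y|^2/K}e_x(y)$. On $Q$ we have
$4\pi(\mu-\tilde\mu)=\Delta(|u|^2-1+\psi)$. At a point with $d\ge K^2$, cut the
kernel off smoothly at distance $K^2/2$ and integrate by parts. By
\eqref{eq:model},
$|M_{G_x}(\mu-\tilde\mu)|\le CK^2\eps^{3/2}+e^{-K^2}$ at that point. The set
$\{d<K^2\}$ has relative measure at most $4K^2/L$. On it we estimate the
$\tilde\mu$ term by the first bound, and the $\mu$ term by the second
inequality in \eqref{eq:square}. This proves \eqref{eq:gauss}.

\step{Step 2. General multipliers.}
If $\phi$ is supported within $Ch$ of $x$, then
$\|\phi/G_x\|_*\le C\|\phi\|_*$. Thus \eqref{eq:gauss} holds for $\phi$ with an
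extra factor $C\|\phi\|_*$. A partition of unity at scale $h$ has polynomially
many terms, so (ii) and (iii) follow.

For (i), let $\phi$ be a bump at scale $h$ centered at $x$, with
$1\le|x|\le r$. Then $w_\phi=M_{\phi/m}\tilde\mu$ and
$\|\phi/m\|_*\le Ce^{\pi|x|^2/2}$. Since $\|\mu\|_1\le4\eps$, we obtain from
\eqref{eq:sup} and \eqref{eq:gauss} that
\[
  W(\phi^2)\le C\|w_\phi\|_1\le CKe^{\pi s(x)/2}+CKL^{-1/3}.
\]
Multiply by $e^{-\lambda s}\le\min(e^{|s|/2},e^{C\ell^2})$ and sum over
$O(K^2)$ bumps. The remaining range $0<|k|\le2$ is controlled by
\eqref{eq:flat}.
\end{proof}

\subsection{Triangle sums}

The definitions give $\av{v_a,u}=W(a)$ and $\av{v_a,v_b}=T(a,b,1)$, where
\begin{equation}
  T(a,b,b')=\sum_{k,k'}a(k)\overline{\chi(k)}\;b(k')\chi(k')\;
  b'(k-k')\chi(k-k')\,e^{-i\pi\,k\wedge k'} .
\end{equation}
We estimate such sums by the following standard device. A smooth compactly
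supported function of two frequencies is a superposition of characters, and a
character only translates the factors. H\"older's inequality therefore
applies, with the total mass of the superposition as constant.

\begin{lemma}[Triangle estimates]\label{lem:triangle}
\leavevmode
\begin{enumerate}[(i)]
\item Let $a,b,b'$ be supported in discs of radius $t\le10$, the last two
centered at $x',x''$. Then
\begin{equation}\label{eq:expand}
  T(a,b,b')=e^{i\pi\,x''\wedge x'}
  \bigl\langle\overline{w_a}\;w_b(\cdot+\tfrac{x''}2)\,w_{b'}(\cdot-\tfrac{x'}2)\bigr\rangle
  +O\bigl(t^2\|a\|_*\|w_b\|_2\|w_{b'}\|_2\bigr).
\end{equation}
In particular $|T(a,b,b')|\le C\|a\|_*\|w_b\|_2\|w_{b'}\|_2$.
\item Let $a,b$ take values in $[0,1]$ and be supported in $\{|k|\le2r\}$, with
$a$ tame. Suppose that $|k-k'|^2\le r^2-\ell$ for all $k\in\supp a$ and
$k'\in\supp b$. Then $\av{v_a,v_b}-W(ab)$ is negligible. If this holds with
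$b=a$, then, up to a negligible error,
\begin{equation}\label{eq:bessel}
  \|u-v_a\|_2^2\le1-W(a).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k''=k-k'$. Then
\[
  e^{-i\pi\,k\wedge k'}=e^{i\pi\,x''\wedge x'}\,e_{k'}(\tfrac{x''}2)\,
  e_{k''}(-\tfrac{x'}2)\,e^{-i\pi(k''-x'')\wedge(k'-x')}.
\]
On the supports, the last factor is one plus a superposition of characters of
mass $O(t^2)$. Together with \eqref{eq:sup}, this proves (i).

In (ii), the terms with $k=k'$ sum to $\chi(0)W(ab)$. The other terms have
$0<|k-k'|^2\le r^2-\ell$. Split $a$ and $b$ into $O(K)$ pieces supported in
unit discs. By (i) and Lemma~\ref{lem:compare}(i), these terms are negligible.
Finally, $\|u-v_a\|_2^2$ equals $1-2W(a)+W(a^2)$ up to a negligible error, and
$a^2\le a$.
\end{proof}

\section{Concentration on the first shell}\label{sec:shell}

By \eqref{eq:bessel}, an arc of the circle $|k|=r$ of angle just under $\pi/3$
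carries weight at most one. We now show that this bound and \eqref{eq:LP} are
both nearly equalities.

Let $r_1^2=r^2-2\ell$ and
\begin{equation}
  I_\theta=\{r_1(1+t)e^{i\alpha}:t\ge0,\ |\alpha-\theta|\le\pi/6-2t\}.
\end{equation}
Suppose two points of $I_\theta$ have radial parameters $t,t'$ and angular
distance $\pi/3-\gamma$. Then $\gamma\ge2(t+t')$. By concavity of the sine,
their distance is at most
\begin{equation}\label{eq:diam}
  r_1(t+t')+r_1\bigl(1-\tfrac{\sqrt3}2\gamma\bigr)\le r_1(1-\gamma/3).
\end{equation}
Let $\Phi_\theta$ be a mollification of $\mathbf1_{I_\theta}$ at scale $1/K$.
It is tame, and \eqref{eq:bessel} applies to it. Define
\begin{gather*}
  \delta(\theta)=\|u-v_{\Phi_\theta}\|_2^2,\qquad
  \cA=\{-\ell\le s\le K/5\},\qquad\cA_0=\{-\ell\le s\le\sqrt K\},\\
  \Xi_\pm=\sum_{\cA_0}Ws_\pm,\qquad\Xi=\Xi_++\Xi_-,
\end{gather*}
where $s_\pm=\max(\pm s,0)$.

\begin{proposition}[The first shell]\label{prop:shell}
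We have
\begin{equation}\label{eq:shell}
  |W(\cA)-6|+\int_0^{2\pi}\delta(\theta)\,\mathrm d\theta\le\frac{C\ell^3}K,
  \qquad\sum_\cA W|s|\le C\ell^3,\qquad\Xi_+\le\Xi_-+\frac C\ell .
\end{equation}
\end{proposition}

\begin{proof}
We omit negligible errors. For $k\in\cA$, the points within $1/K$ of $k$ have
radial parameter $0\le t\le(s(k)+3\ell)/(2K)$. The mean of $\Phi_\theta(k)$
over $\theta$ is therefore at least $\frac16(1-2(s(k)+3\ell)/K)$. Averaging
\eqref{eq:bessel} gives
\begin{equation}\label{eq:kiss}
  \sum_\cA W\Bigl(1-\frac{2(s+3\ell)}K\Bigr)
  +\frac3\pi\int_0^{2\pi}\delta\le6 .
\end{equation}
In particular $W(\cA)\le C$ and $\Xi_-\le C\ell$.

Apply \eqref{eq:LP} with $\lambda=\ell^2/K$. The range $s<-\ell$ is negligible
by Lemma~\ref{lem:compare}(i), and the range $s>K/5$ by \eqref{eq:sup}. Hence
\begin{equation}\label{eq:LPshell}
  \sum_\cA We^{-\lambda s}\ge6 .
\end{equation}
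Subtracting this from \eqref{eq:kiss}, we find
\[
  \sum_\cA W\,\frac{1-e^{-\lambda s}-2s/K}\lambda\le\frac C\ell .
\]
On $\cA_0$ the fraction equals $s(1+O(\ell^{-2}))$. On $\cA\setminus\cA_0$ it
is at least $\min(\lambda s,1)/(5\lambda)\ge s/(5\ell^2)$. Since
$\Xi_-\le C\ell$, the last two inequalities in \eqref{eq:shell} follow. Next,
\eqref{eq:LPshell} gives $W(\cA)\ge6e^{-\lambda\ell}$. Inserting these bounds
in \eqref{eq:kiss} proves the first inequality.
\end{proof}

\section{Hexagonal rigidity}\label{sec:rigid}

The weight found above could still be spread around the circle. We show that,
near most points $y$, it sits in six directions, and that these directions
change very slowly with $y$.

\subsection{Sectors and local weights}

Divide the plane into $n=6\lceil K^{3/4}\rceil$ sectors $S$ of angle
$\beta=2\pi/n$. Let $x_S$ be the point of modulus $r$ on the bisector of $S$.
Put $\sigma=K^{-1/24}$, and let $S^{(j)}$ consist of the points of $S$ at
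angular distance at least $j\sigma\beta$ from its sides. By averaging, we can
rotate the partition so that $W(\cA\setminus\bigcup S^{(4)})\le C\sigma$.

Choose multipliers $\phi_S,a_S$ with values in $[0,1]$, each family obtained by
rotating one function, such that
\begin{align*}
  \supp\phi_S&\subset S^{(1)}\cap\{|s|\le2K^{1/8}\},&
  \phi_S&=1\text{ on }S^{(2)}\cap\{|s|\le K^{1/8}\},\\
  \supp a_S&\subset S^{(3)}\cap\{|s|\le K^{1/8}\},&
  a_S&=1\text{ on }S^{(4)}\cap\{|s|\le K^{1/8}/2\}.
\end{align*}
A dyadic decomposition in the angle lets us take each of them to be a sum of
$O(\log K)$ bumps. Hence $\|\phi_S\|_*+\|a_S\|_*\le C\ell$. Their supports lie
in the disc $D_S$ of center $x_S$ and radius $C_0K^{-1/4}$, where $C_0$ is a
large fixed constant. These discs have bounded overlap, and so do the doubled
discs $2D_S$. By Proposition~\ref{prop:shell} and Lemma~\ref{lem:compare}(i),
\begin{equation}\label{eq:core}
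  W\Bigl(\{k\ne0:s\le K/5\}\setminus\bigcup_S\{a_S=1\}\Bigr)\le K^{-c}.
\end{equation}
In particular, $\sum_SW(a_S^j)$ and $\sum_SW(\phi_S^j)$ equal $6+O(K^{-c})$ for
$j=1,2$.

Fix a radial Schwartz probability density $\kappa$ with $\hat\kappa\ge0$
supported in the unit disc. Let $\kappa_t=t^{-2}\kappa(\cdot/t)$ and
$R=K^{1/3}$. Define
\begin{equation}
  w_S=w_{\phi_S},\qquad z_S=w_S(\cdot-x_S/2),\qquad q_S=\kappa_R*|z_S|^2 .
\end{equation}
Thus $q_S(y)$ is the local weight of $S$ near $y$. By \eqref{eq:sup},
$|z_S|\le C\ell$.

\begin{proposition}[Hexagonal rigidity]\label{prop:rigid}
There are periodic functions $p_S$ with values in $\{0,1\}$ such that
\begin{equation}\label{eq:p}
  p_{\zeta S}=p_S,\qquad\sum_Sp_S\le6,\qquad\sum_S\|q_S-p_S\|_1\le K^{-c}.
\end{equation}
If $t>0$ and $\pi_S$ are probability measures with
$\int|a|\,\mathrm d\pi_S\le t\sqrt K$, then
\begin{equation}\label{eq:slow}
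  \sum_S\int\|p_S(\cdot-a)-p_S\|_1\,\mathrm d\pi_S(a)
  \le\frac{Ct(\Xi+1)}{\log K}+K^{-c}.
\end{equation}
\end{proposition}

The proof rests on two lemmas. The first correlates directions at angle
$\pi/3$. The second shows that the local weights in an arc of that angle add up
to one.

\begin{lemma}[Correlation]\label{lem:corr}
$\sum_S\av{q_Sq_{\zeta S}}\ge6-K^{-c}$.
\end{lemma}

\begin{lemma}[Local normalization]\label{lem:norm}
If $I$ is a block of $n/6$ consecutive sectors, then
$\|\sum_{S\subset I}q_S-1\|_1\le K^{-c}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:corr}}

\begin{proof}
\step{Step 1. Replacing $u$ by a neighboring arc.}
For each $S$, choose $\theta_S\in\arg x_S+\pi/6+[\beta,2\beta]$ at which
$\delta$ does not exceed its mean over this interval. Then
$\sum_S\delta(\theta_S)\le C\ell^3K^{-1/4}$ by \eqref{eq:shell}. Write
$\Phi_S=\Phi_{\theta_S}$. We have $W(a_S)=\av{v_{a_S},u}$, and
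$\|v_{a_S}\|_2^2$ equals $W(a_S^2)$ up to a negligible error. By
Cauchy--Schwarz,
\[
  \sum_S\bigl|W(a_S)-\av{v_{a_S},v_{\Phi_S}}\bigr|\le K^{-c}.
\]

The supports of $a_S$ and $\Phi_S$ are disjoint. The former lies within
$CK^{-1/4}$ of the corner $r_1e^{i(\theta_S-\pi/6)}$ of $I_{\theta_S}$. Apply
\eqref{eq:diam} to this corner. If $C_0$ is large, it gives $|k-k'|\le r_1$ for
$k\in\supp a_S$ and $k'\in\supp\Phi_S\setminus D_{\zeta S}$. By
Lemma~\ref{lem:triangle}(ii), these pairs contribute a negligible amount. Since
$1-\zeta=\bar\zeta$, what remains of $\av{v_{a_S},v_{\Phi_S}}$ is
\begin{equation}\label{eq:remains}
  T\bigl(a_S,\Phi_S\mathbf1_{D_{\zeta S}},\mathbf1_{2D_{\bar\zeta S}}\bigr).
\end{equation}

\step{Step 2. Only equilateral triangles contribute.}
Let $\cN=\{-\ell\le s\le K^{1/8}\}$. Consider a term of \eqref{eq:remains} in
which both $k'$ and $k-k'$ lie in $\cN$. The triangle with vertices $0,k,k'$
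has sides $r(1+O(K^{-7/8}))$. Its angles are thus $\pi/3+O(K^{-7/8})$, and
$K^{-7/8}=o(\sigma\beta)$. Since $k\in S^{(3)}$, it follows that
\[
  \Phi_S(k')=\phi_{\zeta S}(k')=\phi_{\bar\zeta S}(k-k')=1 .
\]
Hence \eqref{eq:remains} and $T(a_S,\phi_{\zeta S},\phi_{\bar\zeta S})$ differ
only by terms in which $k'$ or $k-k'$ lies outside $\cN$. By
Lemma~\ref{lem:triangle}(i), Cauchy--Schwarz, and \eqref{eq:core}, the sum over
$S$ of these differences is at most $K^{-c}$. Therefore
\[
  \sum_S\bigl|T(a_S,\phi_{\zeta S},\phi_{\bar\zeta S})\bigr|\ge6-K^{-c}.
\]

Now use \eqref{eq:expand}, with $x'=\zeta x_S$ and $x''=\bar\zeta x_S$. We have
$w_{-S}=\overline{w_S}$ and $-\zeta=\bar\zeta^2$. The product of the last two
factors in \eqref{eq:expand} is thus a translate of
$\overline{z_{\bar\zeta^2S}}\,z_{\bar\zeta S}$. Since
$\sum_SW(a_S^2)\le6+K^{-c}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:zz}
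  \sum_S\av{|z_S|^2|z_{\zeta S}|^2}\ge6-K^{-c}.
\end{equation}

\step{Step 3. Transversality.}
We have the identity
\begin{equation}\label{eq:radial}
  2x_S\cdot(k-x_S)=s(k)-|k-x_S|^2 .
\end{equation}
It shows that the spectrum of $|z_S|^2$ lies in a strip of width $CK^{-3/8}$
perpendicular to $x_S$. The strips for $S$ and $\zeta S$ meet inside the disc
of radius $CK^{-3/8}$ about the origin. On that disc,
$\widehat{\kappa_R}=1+O(K^{-1/12})$. By Parseval's identity, replacing
$|z_S|^2|z_{\zeta S}|^2$ by $q_Sq_{\zeta S}$ changes each term of \eqref{eq:zz}
by at most $C\ell^2K^{-1/12}\|z_S\|_2\|z_{\zeta S}\|_2$. These errors sum to at
most $K^{-c}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:norm}}

\begin{proof}
Let $\phi_I=\sum_{S\subset I}\phi_S$. Its support has diameter at most
$r(1-c\sigma\beta)$, and $r^2\sigma\beta\gg\ell$. Thus \eqref{eq:bessel} applies
to the six multipliers $\phi_{\zeta^jI}$. Their weights sum to $6+O(K^{-c})$, so
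$\|u-v_{\phi_I}\|_2\le K^{-c}$. With \eqref{eq:flat}, this gives
\[
  \Bigl\|\sum_{S\subset I}\kappa_R*(v_{\phi_S},u)-1\Bigr\|_1\le K^{-c}.
\]
By Lemma~\ref{lem:overlap}, the summand at $y$ is
\[
  \sum_{k,k'}\phi_S(k)\overline{\chi(k)}\chi(k')\,\widehat{\kappa_R}(k'-k)\,
  e_{k'-k}(y-\tfrac{x_S}2)\,
  \Bigl[e^{-\pi|k'-k|^2/2}e_{k'-k}(\tfrac{x_S-k}2)\Bigr].
\]
Here $|k'-k|\le1/R=o(r\sigma\beta)$, so $k'\in S\cap D_S$. On $D_S\times D_S$,
the bracket is one plus a superposition of characters of mass $O(K^{-1/2})$. By
\eqref{eq:core}, we may also insert the factor $\phi_S(k')$. The two changes
cost at most $K^{-c}$ in $L^1$ after summation over $S$. They turn the summand
into $q_S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

\begin{proof}
\step{Step 1. One hexagon at most points.}
Split the sectors into six blocks $\zeta^jI$. For $S$ in a block, let
$\tilde q_S$ be $q_S$ divided by the larger of $1$ and the sum of the $q_{S'}$
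over that block. By Lemma~\ref{lem:norm},
$\sum_S\|q_S-\tilde q_S\|_1\le K^{-c}$. Since $q_S\le C\ell^2$,
Lemma~\ref{lem:corr} also holds for $\tilde q_S$.

Each of the six sums $\sum_{S\subset\zeta^jI}\tilde q_S\tilde q_{\zeta S}$ is
at most one pointwise. Hence all six exceed $1-K^{-c}$ outside a set of measure
$K^{-c}$. Two subprobability vectors with scalar product above $1-K^{-c}$ both
have an entry above $1-K^{-c}$, at the same index. Outside the exceptional set,
there is therefore an $S$ with $\tilde q_{\zeta^jS}\ge1-K^{-c}$ for all $j$.
The indicators $p_S$ of the sets $\{\min_j\tilde q_{\zeta^jS}>2/3\}$ satisfy
\eqref{eq:p}.

\step{Step 2. Slow variation.}
Let $a$ be a real multiple of $ix_S$. By \eqref{eq:radial},
$|(k-x_S)\wedge a|\le Ch|a|(|s(k)|+1)$ on $\supp\phi_S$. Minkowski's inequality
gives
\begin{align*}
  \|\sqrt{q_S}(\cdot+a)-\sqrt{q_S}\|_2^2
  &\le\|e_{-x_S}(a)z_S(\cdot+a)-z_S\|_2^2\\
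  &\le C\sum_k\phi_S^2W\min\bigl(1,h^2|a|^2(|s|+1)^2\bigr).
\end{align*}
Put $\Delta_S(a)=\|p_S(\cdot+a)-p_S\|_1=\|p_S(\cdot+a)-p_S\|_2^2$. Since
$\|\sqrt{q_S}-p_S\|_2^2\le\|q_S-p_S\|_1$, the same bound holds for
$\Delta_S(a)$ with the additional term $6\|q_S-p_S\|_1$.

The triangle inequality in $L^1$ gives $\Delta_S(a)/j\le\Delta_S(a/j)$. Sum
over $1\le j\le J$ and use $\sum_j\min(1,b^2/j^2)\le Cb$. We obtain
\[
  \Delta_S(a)\log J\le Ch|a|\sum_k\phi_S^2W(|s|+1)+6J\|q_S-p_S\|_1 .
\]
An arbitrary vector is a sum of real multiples of $ix_S$ and $i\zeta x_S$ of
comparable or smaller length, and $p_S=p_{\zeta S}$. Taking for $J$ a small
power of $K$ and summing over $S$ proves \eqref{eq:slow}.
\end{proof}

We record a consequence. Let $\pi_S$ be as in \eqref{eq:slow}, and set
$\theta_S=\kappa_R*\pi_S*p_S$. Then
$\av{(1-\theta_S)|z_S|^2}=\av{(1-\pi_S*p_S)q_S}$. Hence
\begin{equation}\label{eq:carried}
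  \sum_S\av{(1-\theta_S)|z_S|^2}\le\frac{Ct(\Xi+1)}{\log K}+K^{-c}.
\end{equation}

\section{The universal bound: proof of assertion (1)}\label{sec:lower}

So far we only know that $\Xi$ is bounded by a power of $\log K$, which is too
weak for \eqref{eq:slow} to be useful at the scale $\sqrt K$. We first improve
this bound. We then exploit the positivity of $\mu$ on a single hexagon, and
finally test $\mu$ against the bounded functions $B_x$.

\subsection{Radial tightness}

\begin{lemma}\label{lem:tight}
We have $\Xi\le C$. For each fixed $A\ge1$,
$\sum_{-\ell\le s<-A}W|s|\le C/A+o(1)$.
\end{lemma}

\begin{proof}
For an integer $-\ell-1\le j\le0$, let $W_j=W(\{j\le s\le j+1\})$. Let
$b_S\ge0$ be a bump adapted to a rectangle of size $Ch\times CK^{-1/4}$. We
take it supported in $2D_S\cap\{|s-j|\le2\}$ and equal to one on
$D_S\cap\{j\le s\le j+1\}$, which is possible by \eqref{eq:radial}. The
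functions $g_S=w_{b_S}$ satisfy
\[
  |g_S|\le C,\qquad\sum_S\|g_S\|_2^2\le C,\qquad
  W_j\le\sum_S\av{g_S\overline{w_S}}+K^{-c}.
\]
By Lemma~\ref{lem:compare}(ii), $g_S=\check b_S'*\mu$ up to an error that is
negligible in $L^1$, where $b_S'=b_S/m$. Moreover,
\[
  \int|\check b_S'(a)|(1+h|a|)^3\,\mathrm da\le Ce^{\pi j/2}/\eps .
\]

For $0<t\le1$, put $\theta_S=(\kappa_R*\kappa_{t\sqrt K}*p_S)(\cdot+x_S/2)$ and
$\Omega(y)=K^{-1}(1+h|y|)^{-3}$. We have
$\kappa_{t\sqrt K}\le Ct^{-2}\Omega$ and $\Omega(y-a)\le(1+h|a|)^3\Omega(y)$.
Up to negligible errors, it follows that
\[
  \sum_S\av{\theta_S|g_S|^2}\le C\sum_S\av{\theta_S|g_S|}
  \le\frac{Ce^{\pi j/2}}{t^2\eps}\Bigl\langle\mu\sum_S\Omega*p_S\Bigr\rangle
  \le\frac{Ce^{\pi j/2}}{t^2}.
\]
Split $\av{g_S\overline{w_S}}$ using $1=\theta_S+(1-\theta_S)$. By
Cauchy--Schwarz and \eqref{eq:carried},
\[
  W_j\le Ct^{-1}e^{\pi j/4}+C\sqrt{t(\Xi+1)}+K^{-c}.
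\]
The choice $t=(1+|j|)^{-6}$ gives
\begin{equation}\label{eq:layers}
  W_j\le C\sqrt{\Xi+1}\,(1+|j|)^{-3}+K^{-c}.
\end{equation}
Thus $\Xi_-\le\sum_j|j|W_j\le C\sqrt{\Xi+1}$. By \eqref{eq:shell},
$\Xi\le2\Xi_-+1$, and so $\Xi\le C$. The second claim now follows from
\eqref{eq:layers}.
\end{proof}

\subsection{Positivity on a hexagon}

Let $\mu_x=\kappa*(\mu e_{-x})$ be the local Fourier coefficient of $\mu$ at
the frequency $x$. Thus $e_x\mu_x=M_{\hat\kappa(\cdot-x)}\mu$ and
$\mu_{-x}=\overline{\mu_x}$.

\begin{lemma}\label{lem:hex}
For every sector $S$,
\[
  \sum_{j=0}^5|\mu_{\zeta^jx_S}|\le(2+C/\ell)\mu_0+\mathcal E_S,
\]
where $\eps^{-1}\|\mathcal E_S\|_1$ is negligible.
\end{lemma}

\begin{proof}
Let $J=\lfloor\ell\rfloor$. Give the lattice point $x=jx_S+j'\zeta x_S$ the
Fej\'er weight $\tau(x)=(1-|j|/J)_+(1-|j'|/J)_+$. Since $\sum\tau(x)e_x\ge0$
and $\mu\ge0$,
\[
  \sum_x\tau(x)\mu_x(y)e_x(y')\ge0\qquad(y,y'\in\C).
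\]
Fix $y$. As $y'$ varies, the values $e_x(y')$ at $x=x_S,\zeta^2x_S,\zeta^4x_S$
run through all unimodular triples with product one. We can therefore give the
three corresponding terms a common argument, which we are still free to change
by multiples of $2\pi/3$. Choose it with cosine at most $-1/2$. Then
\[
  (1-2/J)\sum_{j=0,2,4}|\mu_{\zeta^jx_S}(y)|
  \le\mu_0(y)+\sum_{|x|\ge\sqrt3\,r}\tau(x)|\mu_x(y)| .
\]
Lemma~\ref{lem:compare}(iii) controls the last sum.
\end{proof}

\subsection{Proof of assertion (1) of Theorem~\ref{thm:main}}

\begin{proof}
Fix a large $A$. In this proof $o(1)$ refers to $K\to\infty$ with $A$ fixed.

\step{Step 1. Bounded test functions.}
Put $\theta_S=\kappa_R*\kappa_{\sqrt K}*p_S$. Then $\theta_{\zeta S}=\theta_S$,
$\sum_S\theta_S\le6$, and the spectrum of $\theta_S$ lies in $\{|k|\le h\}$.
Define
\[
  \nu_S(k)=\hat\kappa\Bigl(\frac{2x_S\cdot(k-x_S)
  +iK^{1/4}r^{-1}x_S\wedge(k-x_S)}A\Bigr),
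  \qquad b_S=M_{\nu_S}B_{x_S}.
\]
The kernel of $\nu_S$ is $e_{x_S}$ times a probability density with first
moment at most $C\sqrt K$. Hence $|b_S|\le1+C/K$. Lemma~\ref{lem:hex} and
\eqref{eq:square} give
\begin{equation}\label{eq:testupper}
  \sum_S\bigl|\av{e_{x_S}\mu_{x_S}\,\theta_S\overline{b_S}}\bigr|
  \le(2\eta+o(1))\eps .
\end{equation}

\step{Step 2. Identification of the test functions.}
We first show that
\begin{equation}\label{eq:close}
  \sum_S\|\theta_SB_{x_S}-w_S\|_2^2=o(1).
\end{equation}
Both $\sum\|\theta_SB_{x_S}\|_2^2$ and $\sum\|w_S\|_2^2$ are at most $6+o(1)$.
The spectrum of $\theta_Sw_S$ lies in $S\cap D_S$, where
$e^{-\pi|k-x_S|^2/2}=1+o(1)$. By \eqref{eq:B} and \eqref{eq:core},
\[
  \sum_S\av{\theta_SB_{x_S}\overline{w_S}}=\sum_S\av{\theta_S|w_S|^2}+o(1).
\]
Apply \eqref{eq:carried} with $\pi_S=\kappa_{\sqrt K}(\cdot-x_S/2)$. By
Lemma~\ref{lem:tight}, the last sum is $6+o(1)$. This proves \eqref{eq:close}.

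Since $B_{x_S}$ is bounded and $0\le\theta_S\le1$,
\[
  \|\theta_Sb_S-M_{\nu_S}(\theta_SB_{x_S})\|_2^2
  \le C\int|\check\nu_S(a)|\,\|p_S(\cdot-a)-p_S\|_1\,\mathrm da .
\]
By \eqref{eq:slow} and Lemma~\ref{lem:tight}, these terms sum to $o(1)$.
Together with \eqref{eq:close}, this yields
\begin{equation}\label{eq:close2}
  \sum_S\|\theta_Sb_S-M_{\nu_S}w_S\|_2^2=o(1).
\end{equation}

\step{Step 3. Evaluation.}
The spectrum of $\theta_Sb_S$ and the support of $\nu_S$ lie in a rectangle of
size $CAh\times CAK^{-1/4}$ centered at $x_S$. On the doubled rectangle we have
$|s|\le CA$. Let $\nu_S'$ be a bump adapted to the doubled rectangle and equal
to one on the original. By Lemma~\ref{lem:compare}(ii), we may replace
$e_{x_S}\mu_{x_S}$ in \eqref{eq:testupper} by $\eps g_S$, where
\[
  g_S=w_{\nu_S'\hat\kappa(\cdot-x_S)m/\eps}.
\]
The sum $\sum_S\|g_S\|_2^2$ is bounded by a constant depending only on $A$.
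Thus \eqref{eq:close2} gives
\[
  2\eta+o(1)\ge\sum_S\av{g_S\overline{M_{\nu_S}w_S}}
  =\sum_S\sum_kW(k)\,\phi_S(k)\,\nu_S(k)\,\hat\kappa(k-x_S)\,\frac{m(k)}\eps .
\]
Every term is nonnegative, and we keep those with $|s|\le\sqrt A$. For these,
\eqref{eq:radial} gives $\nu_S\ge1-C/A$ on $\supp\phi_S$. Using
\eqref{eq:core} and $e^{-\pi s/2}\ge1-\pi s/2$, we obtain
\[
  2\eta+o(1)\ge(1-C/A)\sum_{|s|\le\sqrt A}W\Bigl(1-\frac\pi2s\Bigr).
\]
By Proposition~\ref{prop:shell} and Lemma~\ref{lem:tight},
\[
  \sum_{|s|\le\sqrt A}W\ge6-\frac C{\sqrt A}-o(1),\qquad
  \sum_{|s|\le\sqrt A}Ws\le\Xi_+-\Xi_-+\frac C{\sqrt A}+o(1)\le\frac C{\sqrt A}+o(1).
\]
Let $K\to\infty$ and then $A\to\infty$. We find $\eta\ge3$, contrary to the
choice of $\eta$.
\end{proof}

\section{Theta curves: proof of assertion (2)}\label{sec:theta}

\begin{proof}[Proof of assertion (2) of Theorem~\ref{thm:main}]
Let $p_1=r$ and $p_2=\zeta r$. Since $p_1\wedge p_2=K$, the operators $U_{p_1}$
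and $U_{p_2}$ commute, and
\[
  U_{p_1}^jU_{p_2}^{j'}=(-1)^{Kjj'}U_p,\qquad p=jp_1+j'p_2 .
\]
The scalar LLL states fixed by both form the classical $K$-dimensional space of
theta functions. Its reproducing kernel on a fundamental cell is the sum of
these translates of the kernel of $P$. On the diagonal, an orthonormal basis
$u_1,\dots,u_K$ therefore satisfies
\[
  \Theta:=\sum_{i=1}^K|u_i|^2=\sum_{j,j'\in\Z}(-1)^{Kjj'}e^{-\pi|p|^2/2}e_p .
\]
For large $K$, $\Theta$ is positive. Hence $f=[u_1:\dots:u_K]$ is a periodic
holomorphic curve, and $|df|^2=1+\frac1{4\pi}\Delta\log\Theta$ has mean one.
The shortest nonzero lattice vectors are $\pm p_1$, $\pm p_2$, and
$\pm(p_1-p_2)$. With $\alpha_i=2\pi\,p_i\wedge y$, we have, uniformly in $y$,
\begin{equation}\label{eq:ripple}
  |df|^2(y)=1-2\eps\bigl[\cos\alpha_1+\cos\alpha_2+(-1)^K\cos(\alpha_1-\alpha_2)\bigr]+o(\eps).
\end{equation}
For even $K$, twice the bracket is $|1+e^{i\alpha_1}+e^{i\alpha_2}|^2-3$, with
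minimum $-3$. For odd $K$, its minimum is $-6$, at $\alpha_1=\alpha_2=\pi$. The
rescaled curve $f_N(z)=f(z/\max|df|)$ is a Brody curve with
$\rho(f_N)=1/\max|df|^2$. This proves the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first inequality and its optimality follow from \eqref{eq:mdim} and
Theorem~\ref{thm:main}. For the second, lift a nonconstant map to $\C$ and
rescale it as above; this argument is from \cite{TsuPack}. The resulting Brody
curve has energy density
$\deg f/(\operatorname{area}(\mathbb T)\max|df|^2)$, and assertion~(1) applies.
The theta curves show optimality.
\end{proof}

\begin{remark}[Parity]\label{rem:parity}
Lemma~\ref{lem:hex} allows any value for the phase of the product of the three
Fourier coefficients. In \eqref{eq:ripple} this phase is fixed by the sign
$(-1)^K$. It is the most favorable one for even $K$ and the least favorable one
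for odd $K$. We do not know whether, for even $N$, a modulated curve can
improve on the constant $6$.
\end{remark}

\end{document}
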